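\documentclass[onecolumn,amsmath,amssymb]{revtex4}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\eps}{\varepsilon}
\newcommand{\pf}{\noindent\emph{Proof.} }
\newcommand{\qedd}{\hfill$\square$\medskip}
\begin{document}

\title{Epidemic spreading on duplication-divergence networks with correlations:\\
absence of a threshold and the exact critical exponent}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Networks grown by duplication of nodes combine power-law degrees with
degree correlations and short loops, and mean-field calculations have
suggested that their assortative links enhance epidemics.
We treat the stochastic susceptible-infected-recovered model on the
duplication-divergence network without approximation.
We prove that it has no threshold: at every positive infection rate, and
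after any partial random immunization, the mean outbreak is a positive
fraction of the mean connected component of its source.
When each copy is linked to its parent, the outbreak is therefore
macroscopic even for degree exponents $\gamma>3$.
In that case we also determine the critical exponent $\beta$ of the
incidence for all $1<\gamma\le 3.15$.
For $\gamma>2$ it solves $\beta q^{2-1/\beta}=1-q$, where $q$ is the
probability of retaining a link.
It is smaller than the uncorrelated value $1/(3-\gamma)$ and stays finite
at $\gamma=3$.
\end{abstract}

\maketitle

A degree distribution close to a power law $P(k)\sim k^{-\gamma}$ is
observed in many social, technological, and biological networks
\cite{BA}, and it has a strong effect on the spread of infections.
On an uncorrelated scale-free (SF) network, the
susceptible-infected-recovered (SIR) model has a positive threshold if
$\gamma>3$.
If $2<\gamma<3$, the threshold vanishes, and the fraction of nodes ever
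infected at a small infection rate $b$ scales as $b^{\beta}$ with
$\beta=1/(3-\gamma)$ \cite{Cohen,Moreno}.

Networks produced by local growth rules, however, are correlated.
Hayashi \cite{Hayashi} estimated the degree correlations of two growing
models with $10^3$ nodes, integrated mean-field SIR equations, and
concluded that assortative connections enhance spreading.
On tree-like networks, assortativity can remove the threshold
\cite{VM}, and correlations change the critical exponents only when
certain spectral conditions fail \cite{GDM}.
Loops have been treated in special constructions.
Static triadic closure alters the exponents \cite{STC}.
The bond percolation threshold is zero when nested subgraphs have a
diverging mean degree \cite{SKB}.
It is also zero on the deterministic $(1,v)$-flowers, even for
$\gamma>3$, with an essential singularity in the giant cluster
\cite{DGM,RbA}.
Such results do not settle the epidemic problem, since a graph with zero
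bond threshold may have site threshold one \cite{HN}, or may admit no
large SIR outbreak at any rate \cite{JLM}.
For duplication-divergence networks, resilience to damage was observed in
simulations \cite{VFMV}.
Their degree exponent was derived in Ref.~\cite{LKBR}, and the degree law
and the local limit were recently established by Dey, Maitra,
Manthripragada, and Terlov \cite{DMMT}.
To our knowledge, neither the epidemic threshold nor the critical
exponent of this model has been determined.

We address both questions for the stochastic epidemic on the network
itself.
First, we recall the undirected model of Ref.~\cite{Hayashi} and state
the results.
Then we prove that there is no threshold, by following the infection along
lines of descent.
Finally, we bound the incidence from below by counting paths, and from
above by estimating a norm of the adjacency matrix.
The two bounds give the same exponent throughout the range
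$2<\gamma\le3$ and somewhat beyond it.

The network starts from a single node, labeled $1$.
It has parameters $0<q<1$ (called $q_e$ in Ref.~\cite{Hayashi}) and
$0<q_v\le1$, and grows to size $N$ as follows.

Dup: duplication-divergence model
\begin{enumerate}
\item A parent is selected uniformly among the existing nodes, and a copy
of it is created.
\item The copy is linked to each neighbor of the parent with probability
$q$. The parent keeps its own links.
\item The copy is linked to the parent with probability $q_v$.
\end{enumerate}
All choices are independent.
The self-interaction $q_v$ is the parameter that controls assortativity in
Ref.~\cite{Hayashi}.
For $q_v=1$ the network is connected and is the copying model of
Ref.~\cite{LKBR}.
Let $q_c=0.567\ldots$ solve $q_ce^{q_c}=1$.
For $q<q_c$, the limiting degree distribution has tail
$\Prob(k>x)\sim Cx^{-\alpha}$ \cite{DMMT}, where
\begin{equation}
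 q\alpha+q^{\alpha}=1,\qquad \alpha>0,\qquad \gamma=1+\alpha .
 \label{alpha}
\end{equation}
Thus $\gamma>2$ for $q<1/2$, $\gamma>3$ for $q<\sqrt2-1$, and
$\gamma\to\infty$ as $q\to0$.

Next, we define the epidemic on the finished network.
Node $1$, the oldest hub, is infected initially.
Every other node is immunized in advance with probability $f\in[0,1)$.
An infected node contacts each neighbor at rate $b$ during its infectious
period and is then removed.
The periods are independent copies of a variable $I$ with
$0<\E I<\infty$; exponential periods of rate $\delta$ give the usual
model.
Let $R_N$ be the mean number of nodes ever infected, and $M_N$ the mean
size of the connected component of node $1$.
Obviously $R_N\le M_N$.

\begin{theorem}\label{t1}
For all $q$, $q_v$, $f$, $I$ as above and every $b>0$, there is $c>0$
such that $R_N\ge cM_N$ for all $N$.
\end{theorem}

\begin{corollary}\label{c1}
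If $q_v=1$ or $q>q_c$, then $\liminf R_N/N>0$ for every $b>0$ and $f<1$.
If $q_v<1$ and $q<q_c$, then $R_N/N\to0$ for every $b$.
\end{corollary}

Hence neither the infection rate nor random immunization changes the
order of growth of the outbreak.
For the three parameter sets of Dup in Ref.~\cite{Hayashi}, which have
$q_v<1$ and $q\le1/2$, the outbreak is sublinear, but only because the
network is fragmented.
By a monotone coupling $R_N$ increases with $q_v$, and for $q<q_c$ it
becomes macroscopic exactly at $q_v=1$.

For $q_v=1$, let $\theta_-(b)$ and $\theta_+(b)$ be the lower and upper
limits of $R_N/N$ as $N\to\infty$.
For $q<1/2$, define $\beta_0,\beta_1>1$ by
\begin{equation}
 \beta_0\,q^{2-1/\beta_0}=1-q,\qquad
 q\beta_1+q^{\beta_1}=2(1-q).
 \label{beta}
\end{equation}

\begin{theorem}\label{t2}
Let $q_v=1$, and fix $f$ and the law of $I$.
As $b\to0$, we have $\theta_\pm(b)=b^{\beta+o(1)}$ with
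\begin{equation}
 \beta=\begin{cases}
 \beta_0 & \text{for } 2/5\le q<1/2,\\
 \gamma-1 & \text{for } 1/2\le q<q_c,\\
 0 & \text{for } q_c\le q<1 .
 \end{cases}
\end{equation}
For every $q<1/2$, we have
$b^{\beta_0+o(1)}\le\theta_-\le\theta_+\le b^{\min(\beta_0,\beta_1)+o(1)}$.
\end{theorem}

\begin{table}[htb]
\begin{center}
\begin{tabular}{c||ccccc}\hline
$q$ & 0.50 & 0.48 & 0.45 & 0.42 & 0.40\\ \hline
$\gamma$ & 2 & 2.25 & 2.61 & 2.94 & 3.15\\
$\beta$ in Dup & 1 & 1.26 & 1.70 & 2.23 & 2.66\\
$1/(3-\gamma)$ & 1 & 1.34 & 2.54 & 16.0 & -\\ \hline
\end{tabular}
\caption{Exponents for $q_v=1$, rounded from the roots of
Eqs.~(\ref{alpha}) and (\ref{beta}).
The last row refers to an uncorrelated network with the same $\gamma$.
The hyphen marks a case in which that network has a positive threshold.}
\label{tab}
\end{center}
\end{table}

We record some elementary properties of Eq.~(\ref{beta}).
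Put $\lambda=\ln(1/q)$.
As a function of $u=1/\beta$, the quantity
$\ln(\beta q^{2-1/\beta})=\lambda u-\ln u-2\lambda$ is strictly convex,
diverges as $u\to0$, and is below $\ln(1-q)$ at $u=1$.
So $\beta_0$ is unique, the function is decreasing at that root, and
$\lambda/\beta_0<1$.
Convexity also gives the uniqueness of $\beta_1$.
In each equation, the left side is smaller than the right side precisely
between $1$ and the root.
If $2<\gamma<3$ and $u=3-\gamma$, Eq.~(\ref{alpha}) gives
$q^{2-u}-(1-q)u=(1-2q)(1-u)>0$.
Therefore
\begin{equation}
 \beta_0<1/(3-\gamma).
\end{equation}
The incidence in Dup thus exceeds that of the uncorrelated network by a
diverging power of $1/b$, as illustrated in Table~\ref{tab}.

We also need $\beta_0\le\beta_1$ for $2/5\le q<1/2$.
With $u=1/\beta_0$ and $s=1-u$, this is equivalent to
\[
 \frac{q\beta_0+q^{\beta_0}}{1-q}=e^{\lambda s}+ue^{-\lambda s^2/u}\le2 .
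\]
In this range $\lambda\le0.92$, and $\beta_0<2.7$ because
$2.7\times0.4^{1.63}>0.6$.
Hence $s\le0.63$, $\lambda s\le0.58$, and $\lambda s^2\le u$.
We use $e^x\le1+x+0.62x^2$ on $[0,0.58]$ and $e^{-x}\le1-x/2$ on $[0,1]$.
They bound the sum by $2-s[1-\lambda-\lambda s(0.62\lambda-0.5)]<2$,
as required.

Let us now prepare the proofs.
We let each node duplicate at rate one in a continuous growth time $\tau$.
The size $N_\tau$ is geometric with mean $e^\tau$ and is independent of
the sequence of networks.
Write $R(\tau)=\E R_{N_\tau}$ and $M(\tau)=\E M_{N_\tau}$.
Both $R_N$ and $M_N$ are nondecreasing.
Components never merge, and a copy belongs to the component of node $1$
exactly when its parent does and it is born with at least one link.
Consequently $M_N/N$ and $e^{-\tau}M(\tau)$ are nonincreasing.
Since $\Prob(N_\tau\ge N)\ge1/e$ for $\tau\ge\ln N$, we have
\begin{equation}
 R_N\le eR(\tau),\qquad M_N\le eM(\tau)\qquad(\tau\ge\ln N).
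 \label{up}
\end{equation}
Conversely, suppose that $R(\tau)\ge\eta M(\tau)$ for all large $\tau$.
For $K\ge1$, large $N$, $n=\lfloor N/K\rfloor$, and $\tau=\ln n$,
\[
 \frac{\eta M_n}{e}\le R(\tau)\le R_N+\frac{M_n}{n}\,\E[N_\tau;N_\tau>N]
 \le R_N+(K+1)e^{-K}M_n .
\]
We take $K$ to be a large multiple of $\ln(2/\eta)$ and use
$M_n\ge M_N/(2K)$.
With an absolute constant $c>0$, this gives
\begin{equation}
 R_N\ge\frac{c\,\eta}{\ln(2/\eta)}\,M_N\qquad\text{for large }N .
 \label{down}
\end{equation}
It is therefore enough to work in continuous time.

The \emph{family} of age $a$ of a node $x$ consists of $x$ and the nodes
descending from it through births in a given time interval of length $a$.
Let $g(y)$ be the number of generations from $x$ to a member $y$.
The growth rule gives three facts.
\begin{enumerate}
\item[(F1)] A family with its internal links is distributed as the whole
network at time $a$.
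It is independent of the network induced on $x$ and the nonmembers.
\item[(F2)] The mean number of members with $g(y)=n$ is $a^n/n!$.
\item[(F3)] Two families over the same interval have links between them
only if their founders are linked.
In that case, given the genealogies, members $y$ and $y'$ are linked with
probability $q^{g(y)+g(y')}$.
The sets of links descending from different links are conditionally
independent.
\end{enumerate}
For (F3), repeatedly replace the younger of $y,y'$ by its parent.
Each replacement uses one retention trial belonging to this pair of
families (see also Ref.~\cite{DMMT}).

We use the standard many-to-one formula: the mean of a sum over the nodes
at time $\tau$ is $e^\tau$ times the mean of the summand for a
\emph{tagged} node.
The tag starts at node $1$.
In addition to its ordinary duplications, the tagged node duplicates at
rate one and hands the tag to the copy.
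We call this a \emph{move}.
The tagged degree is a Markov chain, of the kind used in
Refs.~\cite{Jordan,BL,DMMT}, with transitions
\begin{equation}
 k\to k+1\ \text{ at rate } qk+q_v,\qquad
 k\to{\rm Bin}(k,q)+{\rm Bin}(1,q_v)\ \text{ at rate }1 .
 \label{chain}
\end{equation}
In particular, $e^{-\tau}M(\tau)$ is the probability that no move before
$\tau$ produces an isolated copy.

We compare the epidemic with percolation, following the usual approach
\cite{Kuulasmaa}.
Fix $\iota>0$ with $\sigma=(1-f)\Prob(I\ge\iota)>0$, and put
$p=1-e^{-b\iota}$.
A node is \emph{active} if it is not immunized and its infectious period
is at least $\iota$.
Once infected, such a node contacts each neighbor within time $\iota$,
independently with probability $p$.
An exploration from node $1$ tests each link in at most one direction.
We may therefore declare each link \emph{open} with probability $p$, and
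draw these marks when nodes and links are born.
Two nodes are \emph{joined} if an open path of active nodes connects them.
Let $J(\tau)$ be the mean number of nodes joined to node $1$, given that it
is active.
Then $R(\tau)\ge\sigma J(\tau)$.

We now prove that there is no threshold.
As in the hierarchical networks \cite{DGM,RbA}, old links are reinforced
by later parallel paths.
Here we must also bypass inactive ancestors, and condition on staying in
the component.
Fix a time $\tau_*$.
Let $\Q$ be the law of the tagged process conditioned on producing no
isolated copy by a move up to $\tau_*$, and continued without moves after
$\tau_*$.
For $q_v=1$ the conditioning is void.

\begin{lemma}\label{l1}
Under $\Q$, moves occur at a total rate at most $1+1/q_v$.
Each ordinary duplication, with prescribed parent, links, and marks,
occurs at least at its original rate.
\end{lemma}

\pf
Let $h(k,t)$ be the probability that, from tagged degree $k$, no move
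produces an isolated copy during a time $t$.
It is nonincreasing in $t$, and nondecreasing in $k$ by a coupling of the
chains (\ref{chain}).
When time $t$ remains, the conditioning multiplies the rate of an allowed
transition from $k$ to $k'$ by $h(k',t)/h(k,t)$.
Ordinary duplications have $k'\ge k$, and moves have $k'\le k+1$.
The first transition in (\ref{chain}) precedes the second with
probability at least $q_v/(1+q_v)$.
Hence $h(k,t)\ge h(k+1,t)\,q_v/(1+q_v)$.
\qedd

We call $\pi(t)$ a \emph{joining bound} if the following holds under $\Q$.
Whenever two active nodes have an untagged common neighbor $w$, the
conditional probability, given the past, that they are not joined a time
$t$ later through new descendants of $w$ is at most $\pi(t)$.
An untagged node never receives the tag, and neither do its new
descendants.

\begin{lemma}\label{l2}
Let $\pi$ be a joining bound, $0<\eps<1/2$, $c_0=\min(qq_v,\sigma q^2)$,
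and $\varphi(a)=2e^{-c_0\eps a}+\pi((1-2\eps)a)$.
Suppose that
\begin{equation}
 \varphi(A)+(1+1/q_v)\int_A^\infty\varphi(a)\,da\le\sigma/2 .
 \label{small}
\end{equation}
Then $J(\tau)\ge(\sigma/2)\,M(\tau-A)\,J(A)$ for all $\tau\ge A$.
\end{lemma}

\pf
Take $\tau_*=\tau-A$.
Under $\Q$, let the tag visit $v_0=1,v_1,\ldots,v_n$, with moves at times
$t_1<\cdots<t_n$.
Put $t_{n+1}=\tau_*$, $a_j=\tau-t_j$, $z_0=v_0$, and $z_n=v_n$.
After each $t_j$ we attempt the following tasks.
\begin{enumerate}
\item For $1\le j\le n$, find by time $t_j+\eps a_j$ a common neighbor
$w_j$ of $v_{j-1}$ and $v_j$.
If there is none at time $t_j$, then $v_j$ is linked to $v_{j-1}$, since
it is not isolated.
Ordinary copies of $v_{j-1}$ linked to both then appear at rate at least
$qq_v$.
\item For $2\le j\le n$, find between $t_j+\eps a_j$ and $t_j+2\eps a_j$
an active copy $z_{j-1}$ of $v_{j-1}$ that is linked to $w_{j-1}$ and
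$w_j$.
Such copies appear at rate at least $\sigma q^2$.
\item For $2\le j\le n+1$, join $z_{j-2}$ and $z_{j-1}$ between
$t_j+2\eps a_j$ and $\tau$, using their untagged common neighbor
$w_{j-1}$.
For $j=n+1$ this is attempted only if $v_n$ is active.
\end{enumerate}
The starting times are stopping times, and the deadlines of each of the
first two tasks increase with $j$.
So the nodes needed for a task exist at its start, unless an earlier task
has failed.
By Lemma~\ref{l1}, the conditional probability that a task following $t_j$
is started and fails is at most $\varphi(a_j)$.
The bound on the rate of moves shows that the total failure probability
is at most the left side of (\ref{small}).
The node $v_n$ is active with probability at least $\sigma$.
Thus, with $\Q$-probability at least $\sigma/2$, it is joined to node $1$
without using any of its descendants born after $\tau_*$.

By the many-to-one formula, the mean number of nodes at time $\tau_*$ with
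this property is at least $(\sigma/2)M(\tau_*)$.
Their families of age $A$ are disjoint, and by (F1) each contributes
$J(A)$ joined nodes on average.
\qedd

\noindent\emph{Proof of Theorem \ref{t1}.}
Active copies of $w$ with open links to two given neighbors appear at rate
at least $\sigma p^2q^2$.
So $\pi(t)=\exp(-\sigma p^2q^2t)$ is a joining bound, and (\ref{small})
holds with $\eps=1/4$ and some finite $A$.
Since $J(A)\ge1$, we get $R(\tau)\ge(\sigma^2/2)e^{-A}M(\tau)$ for
$\tau\ge A$.
Now apply (\ref{down}), and use $R_N\ge1$ for the remaining finitely
many $N$.
\qedd

\noindent\emph{Proof of Corollary \ref{c1}.}
If $q_v=1$, then $M_N=N$.
Otherwise we use two results of Ref.~\cite{DMMT}.
For $q<q_c$ and $q_v<1$, the component of a uniform node converges locally
to an almost surely finite graph.
This gives $M_N=o(N)$.
For $q>q_c$, the chain (\ref{chain}), observed just before its moves,
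tends to infinity almost surely.
An isolated copy restarts the chain from its initial state $0$, so the
probability that none is ever produced must be positive.
Hence $\lim M_N/N>0$, and Theorem~\ref{t1} applies.
\qedd

We turn to the lower bounds in Theorem~\ref{t2}, and from now on $q_v=1$.
The joining bound above uses only paths of length two.
To obtain the correct exponent, we use long paths through nodes that have
unusually few generations behind them.
Put $L=\ln(1/p)$ and $S(\kappa)=\kappa-\kappa\ln\kappa$, with $S(0)=0$.
For constants $\kappa>0$ and $\kappa'\ge0$, define
\begin{equation}
 \omega=S(\kappa)-2\lambda\kappa,\qquad
 \omega'=\omega-\lambda(\kappa'-\kappa)_+ ,
\end{equation}
where $x_+=\max(x,0)$.

\begin{lemma}\label{l3}
Let $\eps>0$, and let $a$ be a fixed positive multiple of $L$ with
$\omega a\ge(1+\eps)L$.
There is an integer $m$, depending only on $q,\kappa,\eps$, with the
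following property as $p\to0$.
Let $x_0,\ldots,x_m$ be a path with $x_0$ active, and let the network grow
for a time $a$.
For $\kappa'>0$, the mean number of members of the family of $x_m$ that are
joined to $x_0$ through the families of $x_1,\ldots,x_{m-1}$ is at least
\begin{equation}
 \exp[S(\kappa')a-(L-\omega'a)_+-o(L)] .
 \label{count}
\end{equation}
If $x_m$ is active, it is itself so joined to $x_0$ with probability at
least $p^{o(1)}$.
\end{lemma}

\pf
The last assertion will be the case $\kappa'=0$.
Put $\kappa_0=0$, $\kappa_m=\kappa'$, $\kappa_i=\kappa$ for $0<i<m$, and
$\rho_i=\lambda(\kappa_{i-1}+\kappa_i)$.
Divide the time into $K$ blocks of length $\ell=a/K$.
A \emph{refinement} of a path over one block is a path whose $i$th node
descends from the $i$th node of the old path by exactly
$\lfloor\kappa_i\ell\rfloor$ generations within the block.
By (F2) and (F3), the mean number of refinements is
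\begin{equation}
 \exp\Big[\ell\sum_{i=1}^m\big(S(\kappa_i)-\rho_i\big)+O(\ln\ell)\Big].
 \label{ref}
\end{equation}
Let $Z$ count the $K$-fold refinements of $x_0,\ldots,x_m$ that are open
and active.
Then $\E Z$ is the $K$th power of (\ref{ref}), times $p^m$ and a constant.
Let $Z_2$ count the ordered pairs of such paths with the same last node.
By the Cauchy--Schwarz inequality, the mean number of distinct last nodes
is at least $(\E Z)^2/\E Z_2$.

Classify a pair by the last block boundary $t_i\in[0,a]$ at which its two
$i$th nodes coincide, so that $t_0=t_m=a$.
There are at most $(K+1)^m$ classes.
Consider a block in which no coinciding nodes separate.
By (F3), the mean number of refinements of the pair is the square of
(\ref{ref}), except that shared nodes and shared links are counted once.
There are at most $m$ other blocks.
In each of them the second moments of the family sizes give the same
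expression as an upper bound, up to a factor $e^{O(\ell)}$.
A link shared at the end has to be open only once.
Therefore
\[
 \frac{\E Z_2}{(\E Z)^2}\le
 \max_{(t_i)}\exp[-S(\kappa')a+\Phi+O(\ell)+o(L)],
\]
where the constant in $O(\ell)$ does not depend on $K$, and
\[
 \Phi=-S(\kappa)\sum_{i=1}^{m-1}t_i+
 \sum_{i=1}^m\big[\rho_i\min(t_{i-1},t_i)+L\,1_{\{t_{i-1}=t_i=a\}}\big].
\]
Let $t_j$ be the smallest of $t_1,\ldots,t_{m-1}$.
In the last sum, bound the $i$th term using $t_i$ if $i\le j$, and using
$t_{i-1}$ if $i>j$.
We have $\rho_i\le2\lambda\kappa$ for $i<m$ and
$\rho_m\le2\lambda\kappa+\lambda(\kappa'-\kappa)_+$.
Hence
\[
 \Phi\le\sum_{i=1}^{m-2}\big[L1_{\{t_i=a\}}-\omega t_i\big]
 +\big[2\lambda\kappa t_j+L1_{\{t_j=a\}}\big]
 +\big[L1_{\{t_{m-1}=a\}}-\omega't_{m-1}\big].
\]
Since $L1_{\{t=a\}}\le\omega t/(1+\eps)$, the first two parts total at
most $[2\lambda\kappa+\omega-(m-2)\eps\omega/(1+\eps)]\,t_j$.
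This is nonpositive if $m$ is large.
The third part is at most $(L-\omega'a)_+$.
As $K$ is arbitrary, (\ref{count}) follows.
\qedd

\noindent\emph{Proof of the lower bounds in Theorem \ref{t2}.}
Fix a small $\eps>0$.
For $q<1/2$, take $\beta=\beta_0$, $u=1/\beta$,
\[
 \kappa=q^{2-u}=(1-q)u<q,\qquad\kappa'=q,\qquad a=(1+\eps)L/\omega .
\]
Here $\omega=\kappa(1-u\lambda)>0$,
$(L-\omega'a)_+\le\lambda(q-\kappa)a$, and
\[
 1-S(q)+\lambda(q-\kappa)=1-q-\lambda\kappa=(1-q)(1-u\lambda)=\beta\omega .
\]
For $1/2\le q<q_c$, take $\beta=\alpha\le1$,
\[
 \kappa=q,\qquad\kappa'=q^\alpha,\qquad a=(1+\eps)L/\omega' .
\]
Here $\omega\ge\omega'=q-\lambda q^\alpha$.
This is positive, being the derivative of the convex function $qx+q^x-1$
at its larger root.
Also $1-S(\kappa')=\alpha\omega'$ by Eq.~(\ref{alpha}).
In both cases (\ref{count}) is at least $e^ap^{(1+\eps)\beta+o(1)}$.
At time $1$, node $1$ is the end of a path of length $m$ with a fixed
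positive probability.
Hence
\begin{equation}
 J(a+1)\ge e^ap^{(1+\eps)\beta+o(1)} .
 \label{J}
\end{equation}

We next improve the joining bound.
Let $x$ and $y$ be active nodes with a common neighbor $w$.
The members of the family of $w$ that are linked to both $x$ and $y$ form
a Yule process of rate $q^2$.
Its size at time $\eps L$ is geometric, so it is at least
$p^{-\eps q^2/2}$ except with probability $p^{\eps q^2/2}$.
During the next unit of time, each such member $y_1$ has a fixed positive
probability of producing successive copies $y_2,\ldots,y_{m-1}$, all linked
to $y$.
Then $x,y_1,\ldots,y_{m-1},y$ is a path.
By Lemma~\ref{l3}, a further time $a$ joins $x$ to $y$ with probability
at least $p^{o(1)}$.
These trials use disjoint families and are independent.
So for small $p$ the whole attempt, of duration $A_0=a+\eps L+1$, fails
with probability at most $2p^{\eps q^2/2}$.
Repeating it gives the joining bound
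\[
 \pi(t)=\big(2p^{\eps q^2/2}\big)^{\lfloor t/A_0\rfloor}.
\]
With $A=A_0/(1-2\eps)=a+O(\eps L)$, the left side of (\ref{small}) tends
to zero as $p\to0$.
Lemma~\ref{l2}, (\ref{J}), and $J(A)\ge J(a+1)$ give
$R(\tau)\ge e^\tau p^{\beta+O(\eps)}$ for $\tau\ge A$.
Since $p\sim\iota b$ and $\eps$ is arbitrary, (\ref{down}) yields
$\theta_-\ge b^{\beta+o(1)}$.
Finally, the incidence is nondecreasing in $q$ by coupling, and
$\alpha\to0$ as $q\uparrow q_c$.
This proves the case $q\ge q_c$.
\qedd

It remains to prove the upper bounds.
Let $\psi(x)$ be the probability that $x$ is infected, given the network,
and put $T=b\,\E I$.
Whether a node $y$ is reached does not depend on its own infectious period
or contacts.
A union bound over the neighbors therefore gives
\begin{equation}
 0\le\psi\le1,\qquad\psi\le1_{\{1\}}+T\mathsf A\psi ,
 \label{psi}
\end{equation}
where $\mathsf A$ is the adjacency matrix.

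For $1/2\le q<q_c$ this is sufficient.
Take $0<s<\alpha\le1$.
A node $x\ne1$ of degree $k$ has $\psi(x)\le(Tk)^s$.
By concavity, the generator of the chain (\ref{chain}) maps $k^s$ to at
most $(qs+q^s-1)k^s+2$, and $qs+q^s<1$.
So $\E k^s$ stays bounded in time, and (\ref{up}) gives
$\theta_+=O(b^s)$ for every $s<\alpha$.

For $q<1/2$ we must control the many correlated paths in the network.
Fix $1<\xi<\min(\beta_0,\beta_1)$, and define
\[
 s=1-\frac1\xi,\quad\mu=1+s,\quad r=\frac\mu s,\quad
 \nu=\frac{2(1-q)}\mu,\quad\Gamma(z)=\max(qz+q^z,2q).
\]
The exponents $\mu$ and $r$ are conjugate, and $\mu\le\xi$.
The choice of $\xi$ gives $q^\mu<(1-q)(1-s)$ and $\Gamma(\xi)<2(1-q)$.
The first of these, together with $q<1/2$, implies
$\Gamma(\mu)<1-s+2qs$.
Thus
\begin{equation}
 \max\Big(\frac{2q^\mu}\mu,\frac{\Gamma(\xi)}{\mu\xi},\frac1{\mu\xi}\Big)
 <\frac\nu\xi,\qquad\frac{\Gamma(\mu)}\mu+\nu s<1 .
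 \label{ineq}
\end{equation}
For a matrix $\mathsf B$, let $\|\mathsf B\|$ be its norm from $\ell^r$ to
$\ell^\mu$, that is, the maximum of $\mathbf v^{\sf T}\mathsf B\mathbf w$
over $\|\mathbf v\|_r=\|\mathbf w\|_r=1$.
For a random variable $V$, write $[V]_m=(\E|V|^m)^{1/m}$.

\begin{lemma}\label{l4}
Let $\mathsf B_a$ be the matrix of links between the families of age $a$
of two linked nodes.
Let $D_a$ be the vector of degrees, on both sides, in this bipartite graph.
There is $\eta>0$ such that, for all $m\ge1$ and $\eps>0$, some constant
$C$ satisfies
\begin{equation}
 \big[\|D_a\|_\mu\big]_m\le Ce^{(\Gamma(\mu)/\mu+\eps)a},\qquad
 \big[\|\mathsf B_a\|\big]_m\le Ce^{(\nu/\xi-\eta)a}
 \qquad(a\ge0).
 \label{norm}
\end{equation}
\end{lemma}

\pf
For a family of age $t$ and $0<z\le1$, put $W(z)=\sum_yz^{g(y)}$.
A birth from $y$ increases $W$ by $z^{g(y)+1}\le1$, so
$\frac d{dt}\E W^m\le mz\,\E[W(W+1)^{m-1}]$ for integer $m$.
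By induction, $\E W^m\le C_me^{mzt}$.

Divide the time into a fixed number $K$ of blocks of length $\ell=a/K$.
Call an event \emph{negligible} if its probability decays faster than
every exponential in $a$.
By Markov's inequality and a union bound, outside a negligible event
every family over every block satisfies
\begin{equation}
 W(z)\le e^{(z+1/K)\ell},\qquad z\in\{1,q,q^\mu,q^\xi\}.
 \label{W}
\end{equation}
Then there are at most $2e^{2a}$ nodes, and one link gives rise to at most
$\Lambda=e^{4\ell}$ links in a block.

Consider one block.
We condition on the network at its start and on genealogies satisfying
(\ref{W}), and use primes for quantities at its end.
Let $\mathcal E'(X,Y)$ be the number of links between sets $X$ and $Y$ on
the two sides, and let $\bar{\mathcal E}(X,Y)$ be its conditional mean.
By (F3) it is a sum of independent variables in $[0,\Lambda]$.
The exponential Markov inequality gives
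\begin{equation}
 \Prob\big(\mathcal E'(X,Y)>2\bar{\mathcal E}(X,Y)+\Lambda t\big)\le e^{-t}.
 \label{cher}
\end{equation}
We apply this with $t=a^2$ to the total number of links and to each
degree.
We also apply it with $t=a^2(|X|+|Y|)$ to all pairs of nonempty sets.
There are at most $(2e^{2a})^n$ pairs with $|X|+|Y|=n$, so the union of
all exceptional events is negligible.
We work outside it.

By (F3), a descendant $y$ of $x$ has conditional mean degree at most
$q^{g(y)}e^{(q+1/K)\ell}D(x)$.
Hence, for $z=\mu$ and $z=\xi$, the total number of links $\mathcal E$ and
the degrees satisfy
\[
 \mathcal E'\le2e^{2(q+1/K)\ell}\mathcal E+\Lambda a^2,\qquad
 \|D'\|_z\le2e^{(q+q^z/z+2/K)\ell}\|D\|_z+\Lambda a^2(2\mathcal E')^{1/z}.
\]
The last term arises because at most $2\mathcal E'$ degrees are nonzero.
Iteration shows that, for large $a$ and at each block boundary $t$,
\begin{equation}
 \mathcal E\le e^{2qt+O(\ell)},\qquad
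 \|D\|_z\le e^{\Gamma(z)t/z+O(\ell)},
 \label{deg}
\end{equation}
with constants in $O(\ell)$ independent of $K$.

For the matrix we separate the mean from the fluctuation, as in
discrepancy arguments for sparse random graphs \cite{FO}.
Let $X_x$ be the part of $X$ descending from $x$.
H\"older's inequality gives
$\sum_{y\in X_x}q^{g(y)}\le W_x(q^\mu)^{1/\mu}|X_x|^{1/r}$, and so by (F3)
\[
 \bar{\mathcal E}(X,Y)\le
 e^{2(q^\mu+1/K)\ell/\mu}\,\|\mathsf B\|\,(|X||Y|)^{1/r}.
\]
Suppose that $\mathcal E'(X,Y)>4\bar{\mathcal E}(X,Y)$ and, say,
$|X|\le|Y|$.
Then $\mathcal E'(X,Y)\le4\Lambda a^2|Y|$.
We also have $\mathcal E'(X,Y)\le|X|^s\|D'\|_\xi$.
Taking the geometric mean of these bounds with weights $s/\mu$ and
$1/\mu$, we find in every case that
\[
 \mathcal E'(X,Y)\le\Delta\,(|X||Y|)^{1/r},\qquad
 \Delta=4e^{2(q^\mu+1/K)\ell/\mu}\|\mathsf B\|
 +4\Lambda a^2\|D'\|_\xi^{1/\mu}.
\]
A vector $\mathbf v\ge0$ with $n$ entries and $\|\mathbf v\|_r=1$ has
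$i$th largest entry at most $i^{-1/r}$.
It follows that $\int_0^\infty|\{\mathbf v>t\}|^{1/r}dt\le1+\ln n$.
Decomposing both vectors into level sets gives
$\|\mathsf B'\|\le Ca^2\Delta$.
We iterate this over the $K$ blocks and use (\ref{deg}), obtaining
\[
 \|\mathsf B_a\|\le\exp\Big[a\max\Big(\frac{2q^\mu}\mu,
 \frac{\Gamma(\xi)}{\mu\xi}\Big)+O(\ell)\Big].
\]
On the negligible event, $\|\mathsf B_a\|$ and $\|D_a\|_\mu$ are at most
the square of the number of nodes, whose moments grow only exponentially.
That event thus makes a bounded contribution to each moment.
Choosing $K$ large and using (\ref{ineq}) proves (\ref{norm}).
\qedd

We now take integer ages.
The \emph{top links} of a family of age $j\ge1$ are the links between its
different subfamilies of age $j-1$.
Each link present after the first unit of time produces one copy of
$\mathsf B_{j-1}$, and the number of these links has all moments finite.
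By the triangle inequality, (\ref{norm}) therefore holds with $a=j$ for the
degrees and the matrix of the top links.

Every link inside a family of age $a$ is a top link of exactly one
subfamily, of some age $j\le a$.
Since $1/\mu=1/r+1/(\mu\xi)$, the norm of a block diagonal matrix is at
most the $\ell^{\mu\xi}$ norm of the sequence of norms of its blocks.
There are $e^{a-j}$ subfamilies of age $j$ on average.
By (\ref{ineq}), the adjacency matrix $\mathsf A_a$ of the family satisfies
\begin{equation}
 \big[\|\mathsf A_a\|\big]_{\mu\xi}\le
 C\sum_{j=1}^ae^{(a-j)/(\mu\xi)+(\nu/\xi-\eta)j}\le C'e^{\nu a/\xi}.
 \label{inner}
\end{equation}

\noindent\emph{Proof of the upper bound in Theorem \ref{t2} for $q<1/2$.}
Fix an integer $\tau$.
For $0\le a\le\tau$, the families $F$ of age $a$ partition the network at
time $\tau$.
Write $\|\psi\|_{z,F}$ for the $\ell^z$ norm of $\psi$ on $F$, and put
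\[
 Y_a=e^{a-\tau}\,\E\sum_{F\text{ of age }a}\|\psi\|_{\mu,F},
 \qquad\text{so that}\qquad Y_0=e^{-\tau}R(\tau).
\]
Let $\mathsf A_{FF'}$ denote the blocks of $\mathsf A$.
Then (\ref{psi}) gives
\[
 \sum_F\|\psi\|_{\mu,F}\le1+T\sum_{F'}\sum_{j=0}^{\tau-a}
 U_j(F')\,\|\psi\|_{r,F'},
\]
where $U_j(F')$ is the sum of $\|\mathsf A_{FF'}\|$ over those $F$ for which
the youngest family containing both $F$ and $F'$ has age $a+j$.

Let $H$ be a family of age $a+j$, and let $\|U_j\|_{\mu,H}$ be the
$\ell^\mu$ norm of the vector $(U_j(F'))_{F'\subset H}$.
H\"older's inequality and $\psi\le1$ give
\begin{equation}
 \sum_{F'\subset H}U_j(F')\|\psi\|_{r,F'}\le
 \|U_j\|_{\mu,H}\|\psi\|_{r,H}\le\|U_j\|_{\mu,H}\|\psi\|_{\mu,H}^s .
 \label{hold}
\end{equation}
For $j\ge1$, condition on the network at time $\tau-a$, when $H$ has age
$j$.
Each $U_j(F')$ is a sum of variables distributed as $\|\mathsf B_a\|$.
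Their number is the degree of the founder of $F'$ in the top links of $H$
at that time.
Since $\xi\ge\mu$, Minkowski's inequality and the two bounds in
(\ref{norm}) yield
\begin{equation}
 \big[\|U_j\|_{\mu,H}\big]_\xi\le Ce^{\nu a/\xi}e^{(\Gamma(\mu)/\mu+\eps)j}.
 \label{U}
\end{equation}
For $j=0$ the same bound follows from (\ref{inner}).

We sum (\ref{hold}) over $H$ and take expectations.
There are $e^{\tau-a-j}$ such families on average, and each obeys (\ref{U})
by (F1).
H\"older's inequality with exponents $\xi$ and $1/s$, which needs no
independence between $\psi$ and $U_j$, gives
\[
 Y_a\le e^{a-\tau}+CTe^{\nu a/\xi}\sum_{j=0}^{\tau-a}
 e^{(\Gamma(\mu)/\mu+\eps-1)j}\,Y_{a+j}^s .
\]
Put $y=\max_ae^{-\nu a}Y_a$, which is finite.
As $1/\xi+s=1$, the dependence on $a$ in the second term cancels.
For small $\eps$, the remaining series converges by the last inequality of
(\ref{ineq}).
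Thus $y\le e^{-\min(1,\nu)\tau}+C'Ty^s$, with $C'$ independent of $\tau$
and $T$.
It follows that
\[
 e^{-\tau}R(\tau)\le y\le2e^{-\min(1,\nu)\tau}+(2C'T)^\xi .
\]
By (\ref{up}) with $\tau=\lceil\ln N\rceil$, we obtain
$\theta_+=O(b^\xi)$ for every $\xi<\min(\beta_0,\beta_1)$.
Since $\beta_0\le\beta_1$ for $2/5\le q<1/2$, the proof of
Theorem~\ref{t2} is complete.
\qedd

In summary, we have proved that the SIR model on the
duplication-divergence network has no threshold, whatever the degree
exponent.
The order of the mean outbreak is that of the connected component, and
random immunization of a fixed fraction of the nodes changes only its
prefactor.
With full self-interaction, the incidence has an explicit critical
exponent that is smaller than the uncorrelated one and passes smoothly
through $\gamma=3$.
This gives an exact form to the enhancement suggested in
Ref.~\cite{Hayashi}, with the qualification that our comparison includes
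the short loops as well as the degree correlations.
For $q<2/5$ we have shown that the incidence lies between two powers of
$b$, but these powers differ for small $q$ and the exact exponent there
remains open.
The directed model of Ref.~\cite{Hayashi} is not covered by our results.

\end{document}
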